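# Minimax Regret for Batch Policy Learning in Average Reward Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how well the long-term average reward can be maximized over a $p$-dimensional policy class using $n$ previously collected trajectories. Liao, Qi, Wan, Klasnja and Murphy (2022) obtained regret of order $p^{1/2}n^{-1/2}+pn^{-\beta}$ for any $\beta<1/(1+\alpha)$, where $\alpha\in(0,1)$ is the entropy exponent of the nuisance classes. We improve both terms under weaker assumptions. For $\alpha\neq1/2$, a penalized doubly robust estimator attains regret of order
$$p^{(\frac12-\frac1{4\alpha})_+}\,n^{-1/2}+p\log(en/p)/n,$$
and we prove that this rate is minimax optimal. In particular, the leading term is free of $p$ when $\alpha<1/2$. Only the optimal policy has to be covered by the data, and no completeness or well-posedness condition is needed. For finite classes, the method removes the size of the policy class from the leading term of the known bound, in both the average reward and the discounted problem.

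## 1. Introduction

In mobile health, treatment decisions are made several times a day over many months, and the policy that makes them often has to be learned from a completed study. A natural model is a Markov decision process (MDP) in which a policy is judged by its long-term average reward. To keep the policy interpretable, the search is confined to a prescribed class $\Pi$. We ask how the regret must depend on the size of that class.

Our starting point is Theorem 5.1 of Liao et al. (2022). They maximize a doubly robust estimate built from two nuisance functions, the relative value function and the ratio function. Suppose $\Pi$ has $p$ parameters and the nuisance classes have metric entropy of order $u^{-2\alpha}$ at scale $u$. For large $n$, their regret is
$$O\big(p^{1/2}n^{-1/2}+p\,n^{-\beta}\big)\qquad\text{for any }\beta<1/(1+\alpha).\tag{1.1}$$
They assume that the data cover every policy, that all policies mix uniformly fast, and that two projected Bellman operators are well posed. Qi and Liao (2020) gave a related bound in the total number of decision points, up to a logarithmic factor.

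Other work weakens these assumptions. Jiang and Huang (2020) showed, at the population level, that a max–min criterion competes with every policy whose ratio function is correctly modeled. For finite value and ratio classes $\mathcal F$ and $\mathcal W$ in the discounted problem, Zhu, Rashidinejad and Jiao (2023) obtained a finite-sample guarantee of this kind with leading term $\{\log(|\mathcal F||\mathcal W||\Pi|)/n\}^{1/2}$. Van der Laan and Kallus (2026) removed completeness conditions from ratio estimation for a fixed policy under discounting. For the average reward, partial coverage has been treated under a completeness-type condition (Ozdaglar et al., 2022), in linear MDPs (Gabbianelli et al., 2024) and in tabular MDPs (Zurek, Zamir and Chen, 2025). The bounds we know for a general prescribed class all pay the square root of its complexity, as in (1.1).

Our first contribution is an estimator that avoids this cost. It replaces $p^{1/2}$ in (1.1) by
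$$a_\alpha(p)=\begin{cases}1,&\alpha<1/2,\\ \log(ep),&\alpha=1/2,\\ p^{\frac12-\frac1{4\alpha}},&\alpha>1/2,\end{cases}$$
whose exponent is always below $1/4$. It also replaces $pn^{-\beta}$ by $p\log(en/p)/n$, so that no nonparametric rate remains. The bound holds for every $n\ge p$, allows misspecification, and needs none of the three assumptions listed after (1.1). For stationary, mixing trajectories of length $T$, the sample size $n$ can be replaced by a multiple of $nT$, with no logarithmic loss.

Our second contribution is a matching lower bound, which leaves only a logarithmic gap at $\alpha=1/2$. We also show that the usual max–min criterion can have regret of order $\sqrt{p/n}$, so a better analysis of that criterion would not suffice.

The new ingredient is a penalty that asks the policy to predict the reweighted actions better than each competing policy, by a margin measured at both the current and the next state. Several parts of it have precedents. Zhan et al. (2022) extract a policy from estimated weights by imitating the reweighted data. Estimation by pairwise comparison goes back to Le Cam and Birgé (see Birgé, 2006), and the use of a quadratic term to absorb noise follows Liang, Rakhlin and Sridharan (2015). Bibaut et al. (2026) showed, by a different method and under a product-rate condition, that a simple environment can compensate for a complex policy class.

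Section 2 sets up the problem and Section 3 defines the estimator. Section 4 states the upper and lower bounds, and Section 5 discusses their limits. The proofs are in the appendices.

## 2. Problem Setup

The state space $\mathcal S$ and the action space $\mathcal A$ are finite, but their sizes do not enter our main theorem. We observe $n$ i.i.d. trajectories. Each consists of $T$ transitions $Z_t=(S_t,A_t,R_{t+1},S_{t+1})$. Given the past and $(S_t,A_t)$, the law of $(R_{t+1},S_{t+1})$ depends only on $(S_t,A_t)$ and is the same for all $t$. Actions come from an unknown behavior policy.

For a function $g$ of a transition $z=(s,a,r,s')$, let $\mathbb P_Ng$ be its average over all $nT$ observed transitions. Put $\mathbb Pg=\mathbb E[\mathbb P_Ng]$ and $\|g\|^2=\mathbb Pg^2$. Let $d_D$ be the average over $t\le T$ of the laws of $(S_t,A_t)$.

The class $\Pi$ consists of stationary Markov policies. We write $Q(s,\pi)=\sum_a\pi(a|s)Q(s,a)$.

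**Assumption 1.** Each $\pi\in\Pi$ induces a Markov chain with a single recurrent class.

Each $\pi$ then has a unique stationary state-action law $d^\pi$. Let $\mathbb E_\pi$ denote expectation over one transition $(S,A,R,S')$ with $(S,A)\sim d^\pi$. The average reward is $\eta^\pi=\mathbb E_\pi R$. The regret of an estimator $\hat\pi\in\Pi$ is
$$\operatorname{Regret}(\hat\pi)=\sup_{\pi\in\Pi}\eta^\pi-\eta^{\hat\pi}.$$

Our bounds are stated in terms of an effective sample size $N$.

**Assumption 2.** One of the following holds.

- (2-1) The behavior policy is arbitrary and may depend on the history of the trajectory. In this case $N=n$.
- (2-2) The behavior policy is stationary and Markov. Its state chain $P_b$ starts in a stationary law $d_b$ and satisfies $\max_s\|P_b^m(s,\cdot)-d_b\|_{\rm tv}\le1/64$ for some $m\ge1$. In this case $N=nT/(m+1)$.

Case (2-1) is the design of Liao et al. (2022). Case (2-2) includes a single long trajectory.

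## 3. Penalized Doubly Robust Estimator

### 3.1 Relative value and ratio functions

A relative value function $Q^\pi$ is a solution of the Bellman equation
$$\mathcal B^\pi Q(s,a):=\mathbb E[R+Q(S',\pi)\mid s,a]-Q(s,a)-\eta^\pi=0.$$
Under Assumption 1 it exists and is unique up to a constant (Puterman, 1994, Chapter 8). A ratio function $\omega^\pi$ satisfies $\omega^\pi d_D=d^\pi$. It exists only if the data cover $\pi$.

We model these functions by nonempty classes $\mathcal F$ and $\mathcal W$. Throughout, the unit of reward is chosen so that $|R|\le1$ and $|Q|\le1$ for $Q\in\mathcal F$. Every $w\in\mathcal W$ satisfies $0\le w\le W$, where $W\ge1$. The approximation errors are
$$b_{\mathcal F}(\pi)=\inf_{Q\in\mathcal F}\mathbb P|\mathcal B^\pi Q|,\qquad b_{\mathcal W}(\pi)=\inf_{w\in\mathcal W}\|wd_D-d^\pi\|_1 .$$

For $|\eta|\le1$, the doubly robust score is
$$\Psi_{\pi,w,\eta,Q}(z)=\eta+w(s,a)\{r+Q(s',\pi)-Q(s,a)-\eta\}.$$
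The Bellman equation and the stationarity of $d^\pi$ give, respectively,
$$|\mathbb P\Psi_{\pi,w,\eta^\pi,Q}-\eta^\pi|\le W\,\mathbb P|\mathcal B^\pi Q|,\qquad |\mathbb P\Psi_{\pi,w,\eta,Q}-\eta^\pi|\le4\|wd_D-d^\pi\|_1.\tag{3.1}$$
This suggests maximizing $\sup_w\inf_{\eta,Q}\mathbb P_N\Psi_{\pi,w,\eta,Q}$ over $\pi$, which is the criterion of Nachum et al. (2019) and Jiang and Huang (2020). Its weakness is that $\pi$ can be varied with $w$ held fixed, so that $Q(S',\pi)$ fits the noise in the next states.

### 3.2 Imitation penalty

If $w=\omega^\pi$, then in the data reweighted by $w$ the actions follow $\pi$, and $S$ and $S'$ have the same law. The penalty uses both facts. For $Q\in\mathcal F$ and $\pi,\pi'\in\Pi$, let $G(s)=Q(s,\pi)-Q(s,\pi')$ and
$$\Lambda(z)=\{Q(s,a)-Q(s,\pi)\}^2-\{Q(s,a)-Q(s,\pi')\}^2,\qquad M(z)=G(s)^2+G(s')^2 .$$
We suppress the dependence on $(Q,\pi,\pi')$. Exchanging $\pi$ and $\pi'$ changes the sign of $\Lambda$ and leaves $M$ unchanged. Since $\Lambda=-G(s)\{2Q(s,a)-Q(s,\pi)-Q(s,\pi')\}$, we have
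$$|\Lambda|\le4|G(s)|,\qquad \mathbb E_\pi\Lambda=-\mathbb E_\pi G(S)^2=-\tfrac12\mathbb E_\pi M.\tag{3.2}$$
Define
$$\operatorname{Pen}_N(\pi,w)=\sup_{Q\in\mathcal F,\ \pi'\in\Pi}\mathbb P_N\big[w(\Lambda+M/4)\big].$$
Taking $\pi'=\pi$ shows that the penalty is nonnegative. By (3.2), its population version vanishes at $w=\omega^\pi$.

### 3.3 The estimator

We estimate the average reward of $\pi$ by
$$\hat\eta^\pi_N=\sup_{w\in\mathcal W}\Big\{\inf_{|\eta|\le1,\ Q\in\mathcal F}\mathbb P_N\Psi_{\pi,w,\eta,Q}-\operatorname{Pen}_N(\pi,w)\Big\}.\tag{3.3}$$
The learned policy $\hat\pi_N$ is any member of $\Pi$ that maximizes $\hat\eta_N^\pi$ to within $1/N$. There is no tuning parameter.

Informally, moving $\pi$ a distance $t$ from the policy that best fits $w$ gains about $t\sqrt{p/N}$ from noise and loses about $t^2$ to the penalty. The net gain is of order $p/N$ at most.

## 4. Theoretical Results

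### 4.1 Regret bound

Let $\mathcal N$ denote covering numbers, and let $\operatorname{dist}(\pi,\pi')=\max_s\sum_a|\pi(a|s)-\pi'(a|s)|$.

**Assumption 3.** There are an integer $p\ge1$ and a constant $L\ge3$ such that $\mathcal N(u,\Pi,\operatorname{dist})\le(L/u)^p$ for $0<u\le1$.

**Assumption 4.** There are $K>0$ and $\alpha\in(0,1)$ such that, for $0<u\le1$,
$$\max\{\log\mathcal N(u,\mathcal F,\|\cdot\|_\infty),\ \log\mathcal N(u,\mathcal W,\|\cdot\|_\infty)\}\le Ku^{-2\alpha}.$$

*Remark 1.* Both assumptions concern only classes chosen by the analyst. The first holds for Lipschitz parametrizations over bounded subsets of $\mathbb R^p$. The second is the entropy condition of Liao et al. (2022).

For $\delta\in(0,1)$, put
$$\mathcal R_N(\delta)=\frac{a_\alpha(p)+\sqrt{\log(e/\delta)}}{\sqrt N}+\frac{p\log(eN/p)}{N}.$$

**Theorem 4.1.** *Suppose Assumptions 1–4 hold and $p\le N$. There is a constant $C$, depending only on $(\alpha,K,L,W)$, such that with probability at least $1-\delta$, for all $\pi\in\Pi$,*
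$$-C\{\mathcal R_N(\delta)+b_{\mathcal W}(\pi)\}\le\hat\eta^\pi_N-\eta^\pi\le C\{\mathcal R_N(\delta)+b_{\mathcal F}(\pi)\}\tag{4.1}$$
*and*
$$\eta^\pi-\eta^{\hat\pi_N}\le C\Big\{\mathcal R_N(\delta)+b_{\mathcal W}(\pi)+\sup_{\pi'\in\Pi}b_{\mathcal F}(\pi')\Big\}.\tag{4.2}$$

Call the problem *well specified* if $\mathcal F$ contains a version of $Q^\pi$ for every $\pi\in\Pi$, and $\mathcal W$ contains the ratio function of one in-class optimal policy. The theorem then gives $\operatorname{Regret}(\hat\pi_N)\le C\mathcal R_N(\delta)$. No other policy needs to have a ratio function.

The next result is the direct comparison with (1.1). It uses the notation of Liao et al. (2022), in which $J_1$ and $J_2$ are regularizers and $\tilde H^\pi$ is an auxiliary function that determines the ratio.

**Corollary 4.1.** *Suppose Assumptions 1–6 of Liao et al. (2022) hold. For every $n\ge p$ and $\delta\in(0,1)$ there is an estimator $\tilde\pi\in\Pi$ such that, with probability at least $1-\delta$,*
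$$\operatorname{Regret}(\tilde\pi)\le C\left\{\frac{a_\alpha(p)+\sqrt{\log(e/\delta)}}{\sqrt n}+\frac{p\log(en/p)}n\right\}.$$
*The constant depends only on their $\alpha$, $C_1$, $C_2'$, $C_3'$, $R_{\max}$, $F_{\max}$, $G_{\max}$, $|\mathcal A|L_\Theta\operatorname{diam}(\Theta)$, and the suprema over $\Pi$ of $J_1(\tilde Q^\pi)$, $J_1(\tilde H^\pi)$ and $\|\omega^\pi\|$. The estimator does not need to know these suprema.*

*Remark 2.* The mixing constants and the well-posedness constants $\kappa,\kappa'$ of Liao et al. have disappeared. If $\alpha<1/2$, the regret is $O(n^{-1/2})$ for all $p\le\sqrt n/\log n$, and at the end of this range (1.1) gives at best $n^{-1/4}$ up to a logarithm. For every $\alpha$, our bound tends to zero when $p=o(n)$, whereas (1.1) is vacuous once $p\ge n^{1/(1+\alpha)}$.

*Remark 3.* As in (1.1), the complexity of the nuisance classes is held fixed while $p$ varies. If an application forces $K$ to grow with $p$, that cost remains. This is why there is no conflict with lower bounds of order $\sqrt{p/n}$ such as that of Kitagawa and Tetenov (2018), where the optimal policy, and hence its ratio, ranges over exponentially many well-separated functions.

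For finite classes the dependence on all constants is explicit.

**Theorem 4.2.** *Suppose Assumptions 1 and 2 hold, the classes $\Pi,\mathcal F,\mathcal W$ are finite, and $\mathcal F$ contains a version of every $Q^\pi$. Let $W_2=\max_{w\in\mathcal W}\|w\|$. With probability at least $1-\delta$, every $\pi\in\Pi$ with $\omega^\pi\in\mathcal W$ satisfies*
$$\eta^\pi-\eta^{\hat\pi_N}\le C\left\{W_2\sqrt{\frac{\log(e|\mathcal F||\mathcal W|/\delta)}N}+\frac{W\log(e|\mathcal F||\mathcal W||\Pi|/\delta)}N\right\},$$
*where $C$ is an absolute constant.*

*Remark 4.* The theorem covers the $\gamma$-discounted problem with i.i.d. transitions and a known initial law. With probability $1-\gamma$, replace each next state by a draw from the initial law. The resulting MDP satisfies Assumption 1. Its average reward, stationary law and relative value function are the normalized discounted value, the discounted occupancy and the discounted $Q$-function. After restoring the unit of reward, Theorem 4.2 is the statistical bound in Theorem 1 of Zhu, Rashidinejad and Jiao (2023), with $|\Pi|$ deleted from the leading term.

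### 4.2 Lower bounds

**Theorem 4.3.** *Let $\alpha\in(0,1)$, $K\ge2/\alpha$, $L\ge3$, $W\ge4$ and $p\le nT$. There are classes $\Pi,\mathcal F,\mathcal W$ satisfying Assumptions 3 and 4, and a finite family of well-specified problems satisfying Assumptions 1 and (2-2) with $m=1$, such that every $\Pi$-valued estimator has*
$$\max\ \mathbb E\operatorname{Regret}(\hat\pi)\ge c\left\{\frac{p^{(\frac12-\frac1{4\alpha})_+}}{\sqrt{nT}}+\frac{p\log(enT/p)}{nT}\right\}.$$
*The maximum is over the family, and $c>0$ is absolute.*

*If $\alpha\le1/2$ or $p^{1+1/(2\alpha)}\le nT$, the first term is also a lower bound over a family that satisfies Assumptions 1–6 of Liao et al. (2022), with constants depending only on $\alpha$.*

*Remark 5.* Since $\hat\pi_N$ does not depend on $\delta$, Theorem 4.1 integrates to a bound on the expected regret. For $\alpha\ne1/2$, the two theorems therefore determine the minimax regret up to a constant factor, including the logarithm.

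The change at $\alpha=1/2$ comes from states that the target policy rarely visits. Knowing its ratio to within $u$ says nothing about its actions on a set of stationary mass of order $u$. The ratio thus determines the policy only to within $\sqrt u$ in $L_2$. Scale $u$ then contributes $u^{1/2-\alpha}N^{-1/2}$ to the regret, down to the scale at which $u^{-2\alpha}=p$.

Finally, the penalty cannot be dropped.

**Proposition 4.1.** *For $T=1$ and $p\le n$, there is a well-specified problem with $|\mathcal F|=|\mathcal W|=1$ and $|\Pi|=2^p+1$ in which the maximizer of (3.3) without the penalty has regret $\frac18\sqrt{p/n}$ with probability at least $1/16$.*

## 5. Discussion

*Computation.* Our results are statistical. Problem (3.3) is a nonconvex max–min problem whose inner player also chooses a competing policy. We do not give an efficient algorithm for it.

*Scope of the lower bound.* A factor $\log(ep)$ remains open at $\alpha=1/2$. We prove that the second term is necessary when one optimal policy is covered, but not under the stronger assumptions of Liao et al. (2022). The lower bound concerns estimators with values in $\Pi$, and an estimator allowed to leave the class may do better.

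*Inference.* The penalty is designed for choosing a policy. We do not claim that $\hat\eta_N^\pi$ is asymptotically normal or efficient.

## Appendix A. Regret bound

In Appendices A and B, $C$ and the constants in $\lesssim$ depend only on $(\alpha,K,L,W)$ unless stated otherwise. Put
$$\mathbb D=\mathbb P_N-\mathbb P,\qquad x=\log(e/\delta),\qquad \epsilon=\sqrt{x/N}+p\log(eN/p)/N,\qquad \mathcal R=\mathcal R_N(\delta).$$
Since $|\hat\eta_N^\pi|\lesssim1$, Theorem 4.1 is trivial if $\epsilon>1$. We therefore assume $\epsilon\le1$, which gives
$$x+p\log(eN/p)\le N\epsilon,\qquad N\epsilon^2\ge1.\tag{A.1}$$
The analysis uses a deterministic version of the penalty with half the margin,
$$\zeta(\pi,w)=\sup_{Q\in\mathcal F,\ \pi'\in\Pi}\mathbb P\big[w(\Lambda+M/8)\big]\ge0.$$
For $\vartheta=(\pi,w,\eta,Q)$ we write $\Psi_\vartheta$ for the score and $\zeta(\vartheta)=\zeta(\pi,w)$.

**Proof of Theorem 4.1.** By Lemmas A.1 and A.3 below, with probability at least $1-\delta$, for all $\vartheta$,
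$$|\mathbb D\Psi_\vartheta|\le\operatorname{Pen}_N(\pi,w)+C\mathcal R,\qquad \operatorname{Pen}_N(\pi,w)\le C\{\|wd_D-d^\pi\|_1+\mathcal R\}.\tag{A.2}$$
For every $w$ and $Q$, the first inequalities in (A.2) and (3.1) give
$$\mathbb P_N\Psi_{\pi,w,\eta^\pi,Q}-\operatorname{Pen}_N(\pi,w)\le\eta^\pi+W\,\mathbb P|\mathcal B^\pi Q|+C\mathcal R.$$
Taking the infimum over $Q$ and the supremum over $w$ proves the upper bound in (4.1).

In the other direction, (A.2) and the second inequality in (3.1) give, for every $\vartheta$,
$$\mathbb P_N\Psi_\vartheta-\operatorname{Pen}_N(\pi,w)\ge\mathbb P\Psi_\vartheta-2\operatorname{Pen}_N(\pi,w)-C\mathcal R\ge\eta^\pi-C\{\|wd_D-d^\pi\|_1+\mathcal R\}.$$
Taking the infimum over $(\eta,Q)$ and the supremum over $w$ proves the lower bound. Finally, (4.2) follows from (4.1) and $\hat\eta_N^{\hat\pi_N}\ge\hat\eta_N^\pi-1/N$. ∎

**Lemma A.1 (Penalty).** *With probability at least $1-\delta/3$, for all $(\pi,w)$,*
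$$\zeta(\pi,w)-C\epsilon\le\operatorname{Pen}_N(\pi,w)\le C\{\|wd_D-d^\pi\|_1+\epsilon\}.$$

*Proof.* The functions $g=w(\Lambda+M/4)$ are uniformly bounded and are Lipschitz in $(w,Q,\pi,\pi')$ for the supremum norm. Hence Lemma B.2 applies to them. By (3.2) and $M\le8$, we have $\|g\|^2\lesssim\mathbb P[wM]$. Therefore, for all such $g$,
$$|\mathbb Dg|\le C\sqrt{\epsilon\,\mathbb P[wM]}+C\epsilon\le\tfrac18\mathbb P[wM]+C\epsilon.\tag{A.3}$$
It follows that
$$\mathbb P[w(\Lambda+M/8)]-C\epsilon\le\mathbb P_Ng\le\mathbb P[w(\Lambda+3M/8)]+C\epsilon.$$
The mean on the right differs from $\mathbb E_\pi(\Lambda+3M/8)$ by at most $C\|wd_D-d^\pi\|_1$. By (3.2), $\mathbb E_\pi(\Lambda+3M/8)=-\mathbb E_\pi M/8\le0$. Take suprema over $(Q,\pi')$. ∎

The next lemma says that two tuples with small penalties and nearby nuisance functions have nearby scores, however far apart their policies are in $\operatorname{dist}$.

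**Lemma A.2 (Weights determine scores).** *Suppose $\|w-w'\|_\infty$, $|\eta-\eta'|$ and $\|Q-Q'\|_\infty$ are at most $u$, and $\operatorname{dist}(\pi,\pi')\le v$, where $u\le v$. Then*
$$\|\Psi_\vartheta-\Psi_{\vartheta'}\|_\infty\lesssim v,\qquad\|\Psi_\vartheta-\Psi_{\vartheta'}\|^2\lesssim\zeta(\vartheta)+\zeta(\vartheta')+uv.$$

*Proof.* Form $G,\Lambda,M$ from $(Q,\pi,\pi')$, and note that $|G|\le v$. We have
$$\Psi_\vartheta-\Psi_{\vartheta'}=w(s,a)G(s')+(\Psi_{\pi',w,\eta,Q}-\Psi_{\vartheta'}),$$
and the last term is uniformly $O(u)$. This proves the first claim.

The definition of $\zeta$ and the antisymmetry of $\Lambda$ give
$$\mathbb P[w(\Lambda+M/8)]\le\zeta(\vartheta),\qquad\mathbb P[w'(-\Lambda+M/8)]\le\zeta(\vartheta').$$
Adding these and using $|\Lambda|\le4v$ yields
$$\tfrac18\mathbb P[(w+w')M]\le\zeta(\vartheta)+\zeta(\vartheta')+4uv.\tag{A.4}$$
The second claim follows because $w'\ge0$, $\mathbb P[w^2G(s')^2]\le W\,\mathbb P[wM]$ and $u^2\le uv$. ∎

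**Lemma A.3 (Deviation of the score).** *With probability at least $1-2\delta/3$, every $\vartheta$ satisfies $|\mathbb D\Psi_\vartheta|\le\zeta(\vartheta)+C\mathcal R$.*

*Proof.* **Step I: partitions.** Let $k=\lceil(\log_2p)/(2\alpha)\rceil$, so that $p\le2^{2\alpha k}\le4p$. For $j\ge0$ set
$$u_j=2^{-j},\qquad v_j=2\min(1,2^{k-j}),\qquad\rho_j=\sqrt{u_jv_j}.$$
At level $j$, partition the set of all $\vartheta$ into cells whose members satisfy the hypothesis of Lemma A.2 with $(u,v)=(u_j,v_j)$.

For $j\le k$ the policy class need not be divided, because its diameter is at most 2. For $j>k$ it adds at most $p\log(L2^{j-k})\lesssim2^{2\alpha j}$ to the logarithm of the number of cells. Together with Assumption 4, this shows that $\exp(C2^{2\alpha j})$ cells suffice at every level.

In each cell, fix a representative that minimizes $\zeta$ over the cell to within $\epsilon$. These choices are deterministic. Let $\vartheta_j$ be the representative of the level-$j$ cell containing $\vartheta$, and put $y=\zeta(\vartheta)+\epsilon$. Then $\zeta(\vartheta_j)\le y$, so Lemma A.2 gives
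$$\|\Psi_\vartheta-\Psi_{\vartheta_j}\|\lesssim\rho_j+\sqrt y,\qquad\|\Psi_\vartheta-\Psi_{\vartheta_j}\|_\infty\lesssim v_j.\tag{A.5}$$

**Step II: chaining.** Let $t_j=C2^{2\alpha j}+x$. Apply Lemma B.1 with $t=t_0$ to the scores of all level-0 representatives. For each $j\ge1$, apply it with $t=t_j$ to all differences of scores of a level-$j$ and a level-$(j-1)$ representative. For large $C$, all these bounds hold together with probability at least $1-\delta/3$. In particular, $|\mathbb D\Psi_{\vartheta_0}|\lesssim\sqrt{x/N}$.

Given $\vartheta$, let $J\ge0$ be the first index with $\rho_J\le\sqrt y$. For $1\le j\le J$ we have $\sqrt y<\rho_{j-1}\le2\rho_j$. By (A.5), the increment $\Psi_{\vartheta_j}-\Psi_{\vartheta_{j-1}}$ then has $L_2$ norm $O(\rho_j)$ and supremum norm $O(v_j)$.

Since $v_j2^{\alpha j}\le2\cdot2^{\alpha k}$, (A.1) gives
$$v_j^2t_j\lesssim p+x\le N\epsilon\le Ny\lesssim N\rho_j^2 .$$
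The second term in Lemma B.1 is therefore dominated by the first, and
$$|\mathbb D(\Psi_{\vartheta_j}-\Psi_{\vartheta_{j-1}})|\lesssim\rho_j(2^{\alpha j}+\sqrt x)/\sqrt N.$$
We have $\sum_j\rho_j\lesssim1$ and
$$\sum_{j\ge0}\rho_j2^{\alpha j}\lesssim\sum_{j\le k}2^{(\alpha-1/2)j}+2^{(\alpha-1/2)k}\sum_{j>k}2^{-(1-\alpha)(j-k)}\lesssim a_\alpha(p).$$
Hence $|\mathbb D\Psi_{\vartheta_J}|\lesssim\mathcal R$.

**Step III: the last increment.** Lemma B.2 applies to the class of all differences $\Psi_\vartheta-\Psi_{\vartheta'}$. By (A.5), $\|\Psi_\vartheta-\Psi_{\vartheta_J}\|\lesssim\sqrt y$. Thus, with probability at least $1-\delta/3$, for all $\vartheta$,
$$|\mathbb D(\Psi_\vartheta-\Psi_{\vartheta_J})|\le C\sqrt{y\epsilon}+C\epsilon\le\zeta(\vartheta)+C'\epsilon .$$
Adding the bound from Step II completes the proof. ∎

**Proof of Corollary 4.1.** In this proof $\mathcal F$, $\mathcal G$ and the assumption labels are those of Liao et al. (2022). Rescale rewards and value functions by $\max(R_{\max},F_{\max})$. Their (3-1) and (3-2) imply our Assumption 3 with $L=3+2|\mathcal A|L_\Theta\operatorname{diam}(\Theta)$. For $i\ge1$ let
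$$\mathcal F_i=\{0\}\cup\{f\in\mathcal F:J_1(f)\le i\},\qquad\mathcal W_i=\{c\max(g,0):0\le c\le i,\ g\in\mathcal G,\ J_2(g)\le i\}.$$
By their (4-1) and (4-4), these classes satisfy our Assumption 4 with known constants depending on $i$.

Their function $e^\pi$ equals $\omega^\pi/\|\omega^\pi\|^2$. It belongs to $\mathcal G$ by (6-2), and $J_2(e^\pi)\le C_2'+C_3'J_1(\tilde H^\pi)$ by (6-4). By (5-1) and (6-1), there is an index $i^*$, depending only on the listed constants, such that $\tilde Q^\pi\in\mathcal F_{i^*}$ and $\omega^\pi\in\mathcal W_{i^*}$ for all $\pi$.

Let $\hat\eta_{ij}^\pi$ be (3.3) for the pair $(\mathcal F_i,\mathcal W_j)$. Apply (4.1) to every pair with $N=n$ and failure probability $\delta2^{-i-j}$. The stochastic error for $(i,j)$ is at most $\xi_{\max(i,j)}\le\xi_i+\xi_j$, where $\xi_i=c_i\mathcal R_n(\delta)$ and $c_i$ is a known constant. Define
$$\tilde\eta^\pi=\sup_j\inf_i\,(\hat\eta^\pi_{ij}+\xi_i-\xi_j).$$
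Choosing $i=i^*$ gives $\tilde\eta^\pi\le\eta^\pi+2\xi_{i^*}$. Choosing $j=i^*$ gives $\tilde\eta^\pi\ge\eta^\pi-2\xi_{i^*}$. A policy that maximizes $\tilde\eta^\pi$ to within $1/n$ therefore has regret at most $4\xi_{i^*}+1/n$. ∎

**Proof of Theorem 4.2.** Here all constants are absolute, and we redefine
$$\epsilon=\frac{W\log(e|\mathcal F||\mathcal W||\Pi|/\delta)}N,\qquad\mathcal R=W_2\sqrt{\frac{\log(e|\mathcal F||\mathcal W|/\delta)}N}+\epsilon .$$
There are at most $2|\mathcal F||\mathcal W||\Pi|^2$ functions of the form $g=w(\Lambda+M/4)$ or $g=wG(s')$. Each has $\|g\|^2\lesssim W\,\mathbb P[wM]$ and $\|g\|_\infty\lesssim W$. By Lemma B.1, (A.3) holds for all of them with probability at least $1-\delta/2$. This gives the conclusion of Lemma A.1.

For each $w$, let $\pi_w$ minimize $\zeta(\cdot,w)$. Taking $w'=w$ and $\pi'=\pi_w$ in (A.4) gives $\mathbb P[wM]\le8\zeta(\pi,w)$. Hence (A.3) implies
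$$|\mathbb D(\Psi_{\pi,w,\eta,Q}-\Psi_{\pi_w,w,\eta,Q})|\le\zeta(\pi,w)+C\epsilon.$$
The $2|\mathcal F||\mathcal W|$ functions $\Psi_{\pi_w,w,\eta,Q}-\eta$ with $\eta=\pm1$ have $L_2$ norm at most $4W_2$ and supremum norm at most $4W$. By Lemma B.1, their deviations are all $O(\mathcal R)$ with probability at least $1-\delta/2$. This extends to $|\eta|\le1$ because the score is affine in $\eta$. Thus (A.2) holds, and the proof of Theorem 4.1 applies. ∎

## Appendix B. Concentration inequalities

The first lemma is a Bernstein inequality of a familiar kind; see Lezaud (1998) and Paulin (2015) for Markov chains. We include a proof that covers several trajectories.

**Lemma B.1.** *Under Assumption 2, for every bounded $g$ and $t>0$, with probability at least $1-2e^{-t}$,*
$$|\mathbb Dg|\le4\|g\|\sqrt{t/N}+4\|g\|_\infty t/N.$$

*Proof.* Under (2-1), apply Bernstein's inequality to the $n$ trajectory averages of $g$. Their second moment is at most $\|g\|^2$ by Jensen's inequality.

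Under (2-2), first center $g$. This does not increase $\|g\|$ and at most doubles $\|g\|_\infty$. Split the decision times into residue classes modulo $m+1$. List the transitions in one class, trajectory after trajectory, as $Y_1,\dots,Y_l$. They form a Markov chain with a common marginal $\mu$. Each of its transition kernels $\mathsf K$ satisfies $\|\mathsf K(y,\cdot)-\mu\|_{\rm tv}\le1/64$.

If $\mu h=0$, the Cauchy–Schwarz inequality gives $(\mathsf Kh)^2\le(\mathsf Kh^2+\mu h^2)/32$. Hence $\|\mathsf Kh\|\le\|h\|/4$.

Let $|\lambda|\|g\|_\infty\le1/2$, $\tau=|\lambda|\|g\|$ and $\phi=e^{\lambda g}-1$. Then $|\mu\phi|\le\tau^2$, $\|\phi\|\le2\tau$ and $e^{\lambda g}\le2$. For $h=c+h_0$ with $c$ constant and $\mu h_0=0$, define $\|h\|_*=|c|+4\tau\|h_0\|$.

The mean of $e^{\lambda g}h$ is at most $(1+\tau^2)|c|+2\tau\|h_0\|$ in absolute value. Its centered part has norm at most $2\tau|c|+2\|h_0\|$. Consequently
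$$\|\mathsf K(e^{\lambda g}h)\|_*\le(1+3\tau^2)\|h\|_* .$$
Iterating from $h=1$ gives $\mathbb E\exp\{\lambda\sum_ig(Y_i)\}\le e^{3l\tau^2}$. Hölder's inequality over the $m+1$ classes then gives
$$\mathbb E\exp(\lambda N\,\mathbb P_Ng)\le\exp(3N\lambda^2\|g\|^2).$$
Apply Chernoff's bound with $|\lambda|=\min\{\sqrt{t/N}/\|g\|,\ 1/(2\|g\|_\infty)\}$. ∎

**Lemma B.2.** *Let $\epsilon\le1$ be as in (A.1). Let $\mathcal H$ be a class with $\sup_{g\in\mathcal H}\|g\|_\infty\lesssim1$ and $\log\mathcal N(u,\mathcal H,\|\cdot\|_\infty)\lesssim u^{-2\alpha}+p\log(e/u)$ for $0<u\le1$. With probability at least $1-\delta/3$, every $g\in\mathcal H$ satisfies*
$$|\mathbb Dg|\lesssim\|g\|\sqrt\epsilon+\epsilon.$$

*Proof.* Let $u_j=2^{-j}$, and let $J$ be the first index with $u_J\le\epsilon$. For $j\le J$, let $g_j$ be a nearest point to $g$ in a minimal $u_j$-net. Since $u_j\ge\epsilon/2\ge p/(2N)$, (A.1) gives $p\log(e/u_j)+j+x\lesssim N\epsilon$.

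A union bound therefore makes Lemma B.1 hold for all the functions $g_j$ and $g_j-g_{j-1}$ at once, with $t_j=C(u_j^{-2\alpha}+N\epsilon)$. By (A.1), $t_j\lesssim N$.

Given $g$, let $i$ be the largest index with $u_i\ge\min(1,\|g\|+\sqrt\epsilon)$. Then $i\le J$, $u_i\le2(\|g\|+\sqrt\epsilon)$ and $\|g_i\|\lesssim u_i$. Also $t_i/N\lesssim1/(N\epsilon)+\epsilon\le2\epsilon$. Thus $|\mathbb Dg_i|\lesssim u_i\sqrt\epsilon+\epsilon$.

For $i<j\le J$ we have $\|g_j-g_{j-1}\|_\infty\le3u_j$, so
$$|\mathbb D(g_j-g_{j-1})|\lesssim u_j\sqrt{t_j/N}\lesssim u_j^{1-\alpha}N^{-1/2}+u_j\sqrt\epsilon.$$
These terms sum to $O(\epsilon+u_i\sqrt\epsilon)$. Finally, $|\mathbb D(g-g_J)|\le2\epsilon$. ∎

## Appendix C. Lower bounds

We use Assouad's lemma (Tsybakov, 2009, Theorem 2.12) together with Pinsker's inequality, in the following form. Suppose laws indexed by $\tau\in\{\pm1\}^k$ have Kullback–Leibler divergence at most $1/2$ whenever their indices differ in one coordinate. Then every estimator of $\tau$ has expected Hamming error at least $k/4$ for some $\tau$.

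**Proof of Theorem 4.3.** **Step I: the MDPs.** Fix an integer $k\ge1$ and $q,\rho,\Delta\in(0,1/2]$. The states are $0$ and the $2k$ outer states $(j,b)$, with $1\le j\le k$ and $b=\pm1$. The actions are $-1,0,1$, and the reward equals the action.

After action $0$, the next state is uniform on the outer states. After action $\pm1$, it has law
$$\nu_\tau(0)=1-q,\qquad\nu_\tau(j,b)=\frac q{2k}(1+\Delta b\tau_j).$$
The class $\Pi$ consists of policies $\pi_\sigma$, $\sigma\in\{\pm1\}^k$, that never use action $0$. For $a=\pm1$,
$$\pi_\sigma(a|0)=\tfrac12,\qquad\pi_\sigma(a|j,b)=\tfrac12(1+\rho ab\sigma_j).$$
Under each of them the successive states are i.i.d. with law $\nu_\tau$. Hence
$$\eta^{\pi_\sigma}=\frac{q\rho\Delta}k\sum_j\sigma_j\tau_j,$$
and $\pi_\tau$ is optimal in $\Pi$.

The function $Q(s,a)=a-\eta^{\pi_\sigma}1\{a=0\}$ solves the Bellman equation. We therefore take $\mathcal F=\{a+c1\{a=0\}:|c|\le1\}$, whose entropy is at most $\log(2/u)\le(2/\alpha)u^{-2\alpha}$.

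The regret of $\pi_\sigma$ is $2q\rho\Delta/k$ times the Hamming distance from $\sigma$ to $\tau$. Whenever the divergence condition holds, Assouad's lemma gives
$$\max_\tau\mathbb E\operatorname{Regret}(\hat\pi)\ge q\rho\Delta/2.\tag{C.1}$$
For neighboring $\tau,\tau'$,
$$\operatorname{KL}(\nu_\tau,\nu_{\tau'})=\frac qk\,\Delta\log\frac{1+\Delta}{1-\Delta}\le\frac{4q\Delta^2}k.\tag{C.2}$$

**Step II: the second term.** Put $y=nT/p$ and $k=p\lfloor1+\frac14\log y\rfloor$. Then $\frac p8\log(ey)\le k\le py^{1/4}\le nT$. Take $q=1/2$ and $\rho=\Delta=\frac14\sqrt{k/(nT)}$. Let the behavior policy be $\pi_\tau$, started from $\nu_\tau$. The optimal policy then has ratio 1, so we take $\mathcal W=\{1\}$.

The diameter of $\Pi$ is $2\rho$, so one ball covers it when $u\ge2\rho$. For $u<2\rho$, using $nT/k\ge y^{3/4}$,
$$\log|\Pi|\le k\le p\{1+\tfrac12\log(nT/k)\}\le p\log(e/u).$$
Thus Assumption 3 holds.

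By (C.2), each of the $n(T+1)$ states contributes at most $4q\Delta^2/k$ to the divergence between neighbors. By the same calculation, each of the $nT$ actions contributes at most $4q\rho^2/k$. The total is at most $3/8$. Now (C.1) gives the lower bound
$$\frac k{64\,nT}\ge\frac{p\log(enT/p)}{512\,nT}.$$

**Step III: the first term.** Let $k\le p$ satisfy $k^{1+1/(2\alpha)}\le nT$. Take
$$q=\tfrac19k^{-1/(2\alpha)},\qquad\rho=\tfrac12,\qquad\Delta^2=\frac{k^{1+1/(2\alpha)}}{4nT}.$$
The behavior policy chooses $0$ with probability $1/2$ and each of $\pm1$ with probability $1/4$. Start it in its stationary law, which is the average of $\nu_\tau$ and the uniform law on the outer states. Assumption 3 holds because $|\Pi|\le2^p$.

Every $\omega^{\pi_\sigma}$ vanishes at action $0$ and equals 4 at $(0,\pm1)$. At an outer state with $a=\pm1$, we have $d_D\ge1/(16k)$ and $d^{\pi_\sigma}\le9q/(16k)$, so the ratio lies in $[0,9q]$.

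Let $\mathcal W$ consist of these ratios for all $(\sigma,\tau)$. It has at most $4^k$ members and diameter at most $k^{-1/(2\alpha)}$. At smaller scales $u$, its entropy is at most $k\log4\le2u^{-2\alpha}$. Thus Assumption 4 holds.

By (C.2) and convexity, the divergence between neighbors is at most $n(T+1)\cdot4q\Delta^2/k\le2/9$. Now (C.1) gives the lower bound
$$\frac{k^{\frac12-\frac1{4\alpha}}}{72\sqrt{nT}}.$$
If $\alpha\le1/2$, take $k=1$. If $\alpha>1/2$ and $p^{1+1/(2\alpha)}\le nT$, take $k=p$. In the remaining case $p^{\frac12-\frac1{4\alpha}}(nT)^{-1/2}\le p/(nT)$, so Step II suffices. Choosing the family with the larger bound proves the first assertion.

**Step IV: the assumptions of Liao et al.** We check that the family in Step III satisfies their Assumptions 1–6, using their labels and notation.

The chains are irreducible, $p_{\min}=1/4$, and $d_{T+1}=d_D>0$. Index $\Pi$ by $2^k$ points at mutual distance at least 1 in a ball of radius 2 in $\mathbb R^p$. Such points exist by a volume argument, and they give (3-1) and (3-2).

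For every $f$, the conditional mean $\mathcal P^\pi f$ depends only on the action, and $(\mathcal P^\pi)^2f$ equals the stationary mean of $f$. The law of the next state-action pair always has density at most 6 with respect to $d_D$. This gives (3-3) with absolute constants.

Split $\mathcal S\times\mathcal A$ into six blocks according to the action and whether $s=0$. Let $\bar g$ be the blockwise average of $g$, and set
$$J_1(g)^2=J_2(g)^2=\sum_{\rm blocks}\bar g^2+\frac1{q^2k}\sum_{s,a}(g-\bar g)^2 .$$
Let their $\mathcal F$ be all functions bounded by 12 that vanish at the reference pair. Let their $\mathcal G$ be all functions bounded by 26. Then (4-1)–(4-3) and (5-2) hold.

To cover $\{J_1\le B\}$ at scale $u$, cover the six block means at scale $u/2$, and round $g-\bar g$ toward zero to multiples of $u/2$. The rounding produces integer vectors of dimension $h=6k$ whose squared Euclidean norm, and hence $\ell_1$ norm, is at most $ht$, where $t=(Bq/u)^2$. The logarithm of their number is at most
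$$\log\binom{2h+\lfloor ht\rfloor}{2h}\le ht\log(1+2/t)+2h\log(1+t/2)\le C_\alpha kt^\alpha\le C_\alpha(B/u)^{2\alpha}.$$
The block means add $6\log\lceil2B/u\rceil\le C_\alpha(B/u)^{2\alpha}$. This proves (4-4).

The function $\tilde Q^\pi$ is blockwise constant and bounded by 2. Since $1\le\|\omega^\pi\|^2\le4$, the function $e^\pi$ lies in $[0,4]$, and in $[0,9q]$ on the outer states. Also $H^\pi=(1-e^\pi)+\mathcal P^\pi(1-e^\pi)$, so $|\tilde H^\pi|\le12$. All three functions have $J_1$ bounded by an absolute constant. This gives (5-1), (6-1) and (6-2).

The conditional means in (5-3) and (6-3) lie in $\mathcal G$, so $\kappa=\kappa'=1$. Finally, the projections in (5-4) and (6-4) are pointwise truncations of $-Q$ or $-H$ plus a blockwise constant. Truncation does not increase the within-block sum of squares, so both conditions hold with absolute constants. ∎

**Proof of Proposition 4.1.** The states are $(j,b)$, with $j\le p$ and $b=\pm1$. The actions are $\pm1$, and the reward equals the action. Initial and next states are uniform, and the behavior policy $\pi_0$ is uniform.

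Put $\Delta=\frac18\sqrt{p/n}$. Let $\Pi$ consist of $\pi_0$ and the policies $\pi_\sigma$, $\sigma\in\{\pm1\}^p$, whose mean action at $(j,b)$ is $b\sigma_j/2-\Delta$. Then $\eta^{\pi_0}=0$ and $\eta^{\pi_\sigma}=-\Delta$. The problem is well specified with $\mathcal F=\{(s,a)\mapsto a\}$ and $\mathcal W=\{1\}$.

The score reduces to $Q(s',\pi)$. Let $Y_j$ be the sum of $b$ over the observed next states with first coordinate $j$, and let $X=\sum_j|Y_j|$. The unpenalized criterion is $0$ at $\pi_0$, and its maximum over $\sigma$ is $X/(2n)-\Delta$. A policy with regret $\Delta$ is therefore selected whenever $X>\sqrt{np}/4$.

We have $\mathbb EY_j^2=n/p$ and $\mathbb EY_j^4\le n/p+3(n/p)^2\le4(n/p)^2$. Hölder's inequality gives $\mathbb E|Y_j|\ge\frac12\sqrt{n/p}$, so $\mathbb EX\ge\frac12\sqrt{np}$. Also $\mathbb EX^2\le np$. By the Paley–Zygmund inequality,
$$\Pr\big(X>\tfrac14\sqrt{np}\big)\ge\frac{(\mathbb EX)^2}{4\,\mathbb EX^2}\ge\frac1{16}.\qquad∎$$

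## References

Bibaut, A., Zenati, H., Rahier, T. and Kallus, N. (2026). Functional natural policy gradients. arXiv:2603.28681.

Birgé, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* 42, 273–325.

Gabbianelli, G., Neu, G., Okolo, N. and Papini, M. (2024). Offline primal-dual reinforcement learning for linear MDPs. *AISTATS*.

Jiang, N. and Huang, J. (2020). Minimax value interval for off-policy evaluation and policy optimization. *NeurIPS*. arXiv:2002.02081.

Kitagawa, T. and Tetenov, A. (2018). Who should be treated? Empirical welfare maximization methods for treatment choice. *Econometrica* 86, 591–616.

Lezaud, P. (1998). Chernoff-type bound for finite Markov chains. *Ann. Appl. Probab.* 8, 849–867.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *COLT*.

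Liao, P., Qi, Z., Wan, R., Klasnja, P. and Murphy, S. A. (2022). Batch policy learning in average reward Markov decision processes. *Ann. Statist.* 50, 3364–3387. arXiv:2007.11771.

Nachum, O., Dai, B., Kostrikov, I., Chow, Y., Li, L. and Schuurmans, D. (2019). AlgaeDICE: policy gradient from arbitrary experience. arXiv:1912.02074.

Ozdaglar, A., Pattathil, S., Zhang, J. and Zhang, K. (2022). Offline reinforcement learning via linear-programming with error-bound induced constraints. arXiv:2212.13861.

Paulin, D. (2015). Concentration inequalities for Markov chains by Marton couplings and spectral methods. *Electron. J. Probab.* 20, no. 79.

Puterman, M. L. (1994). *Markov Decision Processes: Discrete Stochastic Dynamic Programming*. Wiley.

Qi, Z. and Liao, P. (2020). Robust batch policy learning in Markov decision processes. arXiv:2011.04185.

Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

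van der Laan, L. and Kallus, N. (2026). Fitted occupancy-ratio evaluation without Bellman completeness. arXiv:2607.05375.

Zhan, W., Huang, B., Huang, A., Jiang, N. and Lee, J. D. (2022). Offline reinforcement learning with realizability and single-policy concentrability. *COLT*.

Zhu, H., Rashidinejad, P. and Jiao, J. (2023). Importance weighted actor-critic for optimal conservative offline reinforcement learning. *NeurIPS*. arXiv:2301.12714.

Zurek, M., Zamir, G. and Chen, Y. (2025). Optimal single-policy sample complexity and transient coverage for average-reward offline RL. arXiv:2506.20904.
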